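\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bil}{\operatorname{bil}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\T}{{\mathbb T}}
\begin{document}

\title{Operator synthesis as spectral synthesis.\\
Compact rectangles, bilattices and tensor algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Shulman and Turowska, a closed set which is operator synthetic
for all pairs of measures is a set of spectral synthesis for the Varopoulos
algebra. We find the exact relation for a single pair of measures. A set is
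operator synthetic if and only if every measurable rectangle contains compact
rectangles of almost the same size on which it is a set of spectral synthesis.
It follows that operator synthesis can be transferred to classical spectral
synthesis on the circle. The criterion extends to commutative bilattices on
non-separable spaces.
\end{abstract}

\section{Introduction}

A closed ideal of a semisimple regular commutative Banach algebra need not be
determined by its set of zeros. The closed sets which do determine the ideal
are the sets of spectral synthesis. W.~Arveson \cite{arv} found the same
phenomenon in the theory of invariant subspaces. An ultraweakly closed bimodule
over the multiplication algebras $L_\infty(X,\mu)$ and $L_\infty(Y,\nu)$ has a
support in $X\times Y$, and a set is {\it operator synthetic} if it is the
support of exactly one such bimodule.

Two kinds of connections between these notions are known. The first concerns
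translation invariant sets. A closed subset $Z$ of a second countable locally
compact group is a set of local spectral synthesis if and only if
$Z^*=\{(s,t):ts^{-1}\in Z\}$ is operator synthetic for the Haar measure. This
is due to Froelich \cite{F} for abelian groups, to Spronk and Turowska
\cite{sptu} for compact groups, and to Ludwig and Turowska \cite{lt} in
general. It places the classical theory inside the operator one.

The second concerns arbitrary sets and was established by Shulman and Turowska.
They characterised operator synthesis by the almost everywhere approximation of
projection-valued functions \cite[Theorem~4.6]{st}. They also proved that a
closed set which is operator synthetic for {\it every} pair of measures is a
set of spectral synthesis for the Varopoulos algebra
$V(X,Y)=C(X)\hat\otimes C(Y)$, and that the converse is false
\cite[Theorem~6.1, Proposition~6.1]{st}. For individual functions they
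obtained an equivalence, again involving all pairs of measures
\cite[Proposition~4.5]{st2}. All measures are needed because those which
Grothendieck's theorem attaches to a bimeasure may be singular with respect to
any prescribed pair. We know of no earlier result which derives spectral
synthesis of a general set from its operator synthesis for one given pair.

Our main result (Theorem~\ref{main}) does this, and it is an equivalence. A set
$E$ is operator synthetic for $(\mu,\nu)$ if and only if every measurable
rectangle contains a compact rectangle $K\times L$, with arbitrarily small loss
of measure on each side, such that $E\cap(K\times L)$ is a set of spectral
synthesis for $V(K,L)$. The rectangle can be chosen so that the approximation
in \cite[Theorem~4.6]{st} becomes uniform, for all continuous projection-valued
functions at once. Some loss of points is unavoidable, since operator synthesis
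ignores null sets. One might hope that a synthetic set becomes synthetic for
all measures after a small loss, which would reduce the result to
\cite[Theorem~6.1]{st}. We show that this is false (Proposition~\ref{example}).

We deduce that the measure spaces have compact models in which operator
synthesis and spectral synthesis coincide for any given countable family of
sets (Theorem~\ref{model}). Together with the Varopoulos embedding this gives
a transference in the direction opposite to that of \cite{F,sptu,lt}, from
arbitrary supports of bimodules to closed subsets of the circle
(Theorem~\ref{circle}). Finally, we remove the separability assumption from the
criterion (Theorem~\ref{general}).

The difficulty is the following. The theorems of Lusin and Egorov make any one
function vanishing on $E$ admit spectral synthesis on a large compact
rectangle. However, each time the rectangle is diminished, new functions vanish
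on what remains of $E$. We therefore work with all functions of the algebra,
and choose the rectangle so that two seminorms, one from each theory, become
equal. Such an equality need only be checked on a countable dense set.

\section{Synthetic sets and tensor algebras}\label{prelim}

Until Section~\ref{secgen}, $X$ and $Y$ are Polish spaces with finite Borel
measures $\mu$ and $\nu$. This covers the setting of \cite{st}, because a
standard Borel space carries a Polish topology and operator synthesis is not
affected by passing to equivalent measures.

We recall the terminology of \cite{EKS,st}. A set is {\it marginally null} if
it lies in $(M\times Y)\cup(X\times N)$ with $\mu(M)=\nu(N)=0$. We write
$\cong$ for equality up to such a set, and m.a.e.\ for ``outside such a set''.
A set $E\subseteq X\times Y$ is {\it pseudo-closed}, and its complement is
{\it pseudo-open}, if
\begin{equation}\label{rep}
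E^c\cong\bigcup_{k=1}^\infty A_k\times B_k
\end{equation}
for some Borel sets $A_k$, $B_k$. For each $E$ we fix one such representation.

For functions $u$, $v$ with values in $l_2$ put $[u,v](x,y)=(u(x),v(y))$. The
space $\Gamma=\Gamma(X,Y)=L_2(X,\mu)\hat\otimes L_2(Y,\nu)$ consists of the
functions $F=[u,v]$ with $u\in L_2(X,l_2)$, $v\in L_2(Y,l_2)$, identified when
they agree m.a.e. Its norm is $\|F\|_\Gamma=\inf\|u\|_2\|v\|_2$. Clearly
\begin{equation}\label{cut}
\|F-\chi_{A\times B}F\|_\Gamma\to0\quad\text{as }\mu(A^c)+\nu(B^c)\to0 .
\end{equation}
Let $\Phi(E)$ be the space of all $F\in\Gamma$ vanishing m.a.e.\ on $E$. Let
$\Phi_0(E)$ be the closure of the space of those $F$ which vanish m.a.e.\ on a
pseudo-open set containing $E$. Both spaces are closed and invariant under
multiplication by $L_\infty(X)$ and $L_\infty(Y)$. The set $E$ is
{\it synthetic}, or $\mu\times\nu$-synthetic, if $\Phi(E)=\Phi_0(E)$.

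An {\it $E$-pair} is a pair $(P,Q)$ of Borel functions on $X$ and $Y$, whose
values are projections on $l_2$, such that $P(x)Q(y)=0$ m.a.e.\ on $E$. It is
{\it simple} if $P$ and $Q$ take finitely many values. By
\cite[Theorem~4.6]{st}, $E$ is synthetic if and only if every $E$-pair,
regarded as a pair of operators on $L_2(X,l_2)$ and $L_2(Y,l_2)$, is a strong
limit of simple $E$-pairs.

Denote by $\Phi_{00}(E)$ the linear span of the functions $f\otimes g$ with
$f\in L_2(A_k)$, $g\in L_2(B_k)$, $k\geq1$. Its closure is an invariant
subspace of $\Phi_0(E)$ with null set $E$. By \cite[Theorem~2.1]{st},
$\Phi_0(E)$ is the smallest closed invariant subspace with this null set. Hence
\begin{equation}\label{dense}
\overline{\Phi_{00}(E)}=\Phi_0(E).
\end{equation}

Let now $K$, $L$ be compact metrizable spaces and $V(K,L)=C(K)\hat\otimes C(L)$.
We use Grothendieck's theorem in the following form (see \cite{pis}). The
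algebra $V(K,L)$ consists exactly of the functions $F=[u,v]$ with continuous
$u:K\to l_2$, $v:L\to l_2$, and its norm is equivalent to the Haagerup norm
$$\|F\|_h=\inf\ \sup_x\|u(x)\|\,\sup_y\|v(y)\|,$$
where the infimum is over all such representations. If $K\subseteq X$ and
$L\subseteq Y$, we extend functions by zero and so regard the elements of
$V(K,L)$ as elements of $\Gamma$. For $\xi\in L_2(K)$ and $\eta\in L_2(L)$,
\begin{equation}\label{mult}
\|F\cdot(\xi\otimes\eta)\|_\Gamma\leq\|F\|_h\|\xi\|_2\|\eta\|_2 .
\end{equation}

Suppose that $E\cap(K\times L)$ is closed. Let $I_{K,L}$ be the ideal of all
$F\in V(K,L)$ vanishing at every point of this set. Let $J_{K,L}$ be the
closure of the ideal of functions vanishing on a neighbourhood of it in
$K\times L$. Thus $E\cap(K\times L)$ is a {\it set of spectral synthesis} for
$V(K,L)$ if $I_{K,L}=J_{K,L}$. Extension by zero shows that this property passes
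to $K'\times L'$ whenever $K'$, $L'$ are open-closed in $K$, $L$. We also have
\begin{equation}\label{incl}
I_{K,L}\subseteq\Phi(E),\qquad J_{K,L}\subseteq\Phi_0(E).
\end{equation}
The first inclusion is clear. For the second, if $W$ is an open neighbourhood
of $E\cap(K\times L)$ in $K\times L$, then $W\cup(K\times L)^c$ is a
pseudo-open set containing $E$. One passes to the closure by (\ref{mult}).

By an {\it $\e$-subrectangle} of a Borel rectangle $A\times B$ we mean a
product $K\times L$ of compact sets $K\subseteq A$, $L\subseteq B$ with
$\mu(A\setminus K)<\e$ and $\nu(B\setminus L)<\e$.

\begin{lemma}\label{lusin}
Let $F\in\Phi(E)$ and $\e>0$. Every Borel rectangle has an $\e$-subrectangle
$K\times L$ such that $F|_{K\times L}$ belongs to $V(K,L)$ and vanishes at every
point of $E\cap(K\times L)$.
\end{lemma}
\begin{proof}
Write $F=[u,v]$, delete the exceptional null sets, and apply Lusin's theorem to
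$u$ and $v$.
\end{proof}

Lusin's theorem is used in a similar way in \cite[Proposition~6.2]{st} and
\cite[Section~5]{lt}.

\section{Adapted rectangles}

Fix a pseudo-closed set $E$. A compact rectangle $K\times L$ will be called
{\it admissible} if (\ref{rep}) is an exact equality on $K\times L$ and all the
sets $A_k\cap K$, $B_k\cap L$ are open-closed in $K$, $L$ respectively. In this
case $E\cap(K\times L)$ is closed, and all compact subrectangles of $K\times L$
are admissible.

For an admissible rectangle define two seminorms on $V(K,L)$:
\begin{align*}
p_{K,L}(F)&=\sup\dist_\Gamma\big(F\cdot(\xi\otimes\eta),\Phi_0(E)\big),\\
q_{K,L}(F)&=\inf\{\|F-G\|_h: G\in J_{K,L}\}.
\end{align*}
The supremum is over all $\xi$, $\eta$ in the unit balls of $L_2(K)$, $L_2(L)$.
A function defined on a larger rectangle is first restricted to $K\times L$.

If $F\in V(K,L)\cap\Phi_0(E)$, then $F\cdot(\xi\otimes\eta)\in\Phi_0(E)$ for
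bounded $\xi$, $\eta$, and hence for all $\xi$, $\eta$ by (\ref{mult}). So the
kernel of $p_{K,L}$ is $V(K,L)\cap\Phi_0(E)$, while that of $q_{K,L}$ is
$J_{K,L}$. By (\ref{mult}) and (\ref{incl}),
\begin{equation}\label{pq}
p_{K,L}(F)\leq q_{K,L}(F)\leq\|F\|_h .
\end{equation}
Neither seminorm increases when the rectangle is diminished. The next two
lemmas show that a small loss of measure hardly changes $p$, but can bring $q$
down to the level of $p$.

\begin{lemma}\label{lsc}
Let $K\times L$ be admissible, $F\in V(K,L)$ and $\e>0$. There is $\delta>0$
such that $p_{K',L'}(F)\geq p_{K,L}(F)-\e$ for every $\delta$-subrectangle
$K'\times L'$ of $K\times L$.
\end{lemma}
\begin{proof}
Choose $\xi$, $\eta$ which attain the supremum up to $\e/2$. Replacing them by
$\chi_{K'}\xi$, $\chi_{L'}\eta$ changes the distance by at most
$$\|F\|_h\big(\|\chi_{K\setminus K'}\xi\|_2+\|\chi_{L\setminus L'}\eta\|_2\big).$$
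This is less than $\e/2$ for small $\delta$, by the absolute continuity of the
integral.
\end{proof}

\begin{lemma}\label{key}
Let $K\times L$ be admissible, $F\in V(K,L)$ and $\e,\delta>0$. There is a
$\delta$-subrectangle $K'\times L'$ of $K\times L$ such that
$q_{K',L'}(F)\leq p_{K,L}(F)+\e$.
\end{lemma}
\begin{proof}
Put $c=p_{K,L}(F)$. In the real space $L_1(K)\oplus L_1(L)$ consider the set
$\Omega$ of all pairs $(a,b)$ for which there are $u\in L_2(K,l_2)$ and
$v\in L_2(L,l_2)$ with
$$F-[u,v]\in\Phi_{00}(E),\qquad \|u(x)\|^2\leq a(x),\quad
\|v(y)\|^2\leq b(y)\quad\text{a.e.}$$
This set is non-empty and stable under addition of non-negative pairs. It is
convex, because
$$t[u_1,v_1]+(1-t)[u_2,v_2]=
[\sqrt t\,u_1\oplus\sqrt{1-t}\,u_2,\ \sqrt t\,v_1\oplus\sqrt{1-t}\,v_2].$$

We claim that the pair of constant functions $(c,c)$ lies in the closure of
$\Omega$. Otherwise the Hahn--Banach theorem gives real functions
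$w_1\in L_\infty(K)$, $w_2\in L_\infty(L)$ and $\gamma>0$ such that
\begin{equation}\label{sep}
\int aw_1\,d\mu+\int bw_2\,d\nu\geq
c\Big(\int w_1\,d\mu+\int w_2\,d\nu\Big)+\gamma,\qquad (a,b)\in\Omega .
\end{equation}
Since non-negative pairs may be added to $(a,b)$, we have $w_1,w_2\geq0$.
Adding a small positive constant to $w_1$ and $w_2$ does not decrease the left
side and increases the right side by less than $\gamma/2$. After halving
$\gamma$, we may therefore assume that $w_1$, $w_2$ are bounded away from zero.

Put $\xi=w_1^{1/2}$, $\eta=w_2^{1/2}$ and $d=c\|\xi\|_2\|\eta\|_2+\gamma/2$.
By (\ref{dense}) and the definition of $c$, there is $G\in\Phi_{00}(E)$ with
$\|F\cdot(\xi\otimes\eta)-G\|_\Gamma<d$. Multiplying by $\chi_{K\times L}$, we
may assume that $G$ vanishes outside $K\times L$. Then
$$F\cdot(\xi\otimes\eta)-G=[u_0,v_0],\qquad \|u_0\|_2^2<d,\quad\|v_0\|_2^2<d,$$
for some $u_0\in L_2(K,l_2)$, $v_0\in L_2(L,l_2)$. Let $u=u_0/\xi$ and
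$v=v_0/\eta$. We have
$F-[u,v]=G\cdot(\xi^{-1}\otimes\eta^{-1})\in\Phi_{00}(E)$, so the functions
$a(x)=\|u(x)\|^2$, $b(y)=\|v(y)\|^2$ form a pair in $\Omega$. For this pair the
left side of (\ref{sep}) equals
$$\|u_0\|_2^2+\|v_0\|_2^2<2c\|\xi\|_2\|\eta\|_2+\gamma\leq
c(\|\xi\|_2^2+\|\eta\|_2^2)+\gamma .$$
This contradicts (\ref{sep}) and proves the claim.

Choose $(a,b)\in\Omega$ with $\|a-c\|_1+\|b-c\|_1<\e\delta/2$, and let $u$, $v$
be the corresponding functions. By Chebyshev's inequality, $a\leq c+\e$ and
$b\leq c+\e$ outside sets of measure less than $\delta/2$. Moreover,
\begin{equation}\label{fin}
F-[u,v]=\sum_{j=1}^m f_j\otimes g_j\quad\text{m.a.e.},
\end{equation}
where $f_j$ vanishes outside some $A_{k_j}$ and $g_j$ vanishes outside
$B_{k_j}$. By Lusin's theorem there is a $\delta$-subrectangle $K'\times L'$ on
which $u$, $v$, $f_j$, $g_j$ are continuous, (\ref{fin}) holds everywhere, and
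$\|u(x)\|^2,\|v(y)\|^2\leq c+\e$ everywhere.

On $K'\times L'$ the function $f_j\otimes g_j$ is supported by the rectangle
$(A_{k_j}\cap K')\times(B_{k_j}\cap L')$, which is closed and disjoint from $E$.
So the right side of (\ref{fin}) belongs to $J_{K',L'}$, and
$q_{K',L'}(F)\leq c+\e$.
\end{proof}

The separation argument above is of the kind used in the factorization theorems
of Pietsch and Maurey (see \cite{pis}).

\begin{definition}
An admissible rectangle $K\times L$ is adapted to $E$ if $p_{K,L}=q_{K,L}$ on
$V(K,L)$ and $I_{K,L}$ is dense in $\chi_{K\times L}\Phi(E)$ for the norm of
$\Gamma$.
\end{definition}

\begin{proposition}\label{adapted}
If $K\times L$ is adapted to $E$, then
$$J_{K,L}=V(K,L)\cap\Phi_0(E),\qquad I_{K,L}=V(K,L)\cap\Phi(E).$$
Moreover, $E\cap(K\times L)$ is a set of spectral synthesis for $V(K,L)$ if and
only if $\chi_{K\times L}\Phi(E)\subseteq\Phi_0(E)$.
\end{proposition}
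\begin{proof}
The first equality says that $q_{K,L}$ and $p_{K,L}$ have the same kernel.

Let $F\in V(K,L)\cap\Phi(E)$ and $F(x_0,y_0)\ne0$. There is a relatively open
rectangle $U\times W$ containing $(x_0,y_0)$ on which $F$ has no zeros. Then
$E\cap(U\times W)$ is marginally null. Take $f\in C(K)$, $g\in C(L)$ vanishing
outside $U$, $W$, with $f(x_0)=g(y_0)=1$. We have $f\otimes g\in\Phi_0(E)$,
hence $f\otimes g\in J_{K,L}$, and so $(x_0,y_0)\notin E$. Thus $F\in I_{K,L}$,
which together with (\ref{incl}) gives the second equality.

By the first equality, $I_{K,L}=J_{K,L}$ if and only if
$I_{K,L}\subseteq\Phi_0(E)$. By density this is equivalent to
$\chi_{K\times L}\Phi(E)\subseteq\Phi_0(E)$.
\end{proof}

\begin{theorem}\label{exhaust}
Let ${\mathcal E}$ be a countable family of pseudo-closed subsets of
$X\times Y$, and let $\varphi$, $\psi$ be Borel maps of $X$, $Y$ into separable
metrizable spaces. There are sequences of pairwise disjoint compact sets
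$C_m\subseteq X$ and $D_m\subseteq Y$ such that the sets
$K_n=C_1\cup\dots\cup C_n$, $L_n=D_1\cup\dots\cup D_n$ have the following
properties:

$(a)$ $\mu(X\setminus K_n)\to0$ and $\nu(Y\setminus L_n)\to0$;

$(b)$ $K_n$ and $L_n$ are zero-dimensional, their non-empty relatively open
subsets have positive measure, and $\varphi|_{K_n}$, $\psi|_{L_n}$ are
continuous;

$(c)$ every $K_n\times L_n$ is adapted to every $E\in{\mathcal E}$.

\noindent If $(X,\mu)=(Y,\nu)$, one can take $C_m=D_m$.
\end{theorem}
\begin{proof}
For each $E\in{\mathcal E}$ choose a dense sequence $[u_j,v_j]$ in $\Phi(E)$,
with Borel $u_j$, $v_j$. Choose Borel sets $X_0$, $Y_0$ of full measure such
that, on $X_0\times Y_0$, all the representations (\ref{rep}) are exact and each
$[u_j,v_j]$ vanishes at every point of the corresponding $E$. Enlarge $\varphi$
by countably many coordinates: all the functions $u_j$ and $\chi_{A_k}$, and the
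characteristic functions of a countable base of $X$. Enlarge $\psi$ similarly.

Call a compact subset of $X_0$ (of $Y_0$) {\it good} if $\varphi$ (respectively
$\psi$) is continuous on it. Good sets are zero-dimensional. Closed subsets and
finite disjoint unions of good sets are good. By Lusin's theorem, every Borel
set contains good sets of almost the same measure. A product of two good sets
is admissible for every $E\in{\mathcal E}$ and satisfies the density condition
in the definition of an adapted rectangle. It remains to arrange that $p=q$.

Take countable self-adjoint unital algebras over ${\mathbb Q}+i{\mathbb Q}$ of
bounded continuous functions which separate the points of $X$ and of $Y$. Let
${\mathcal F}$ be the set of finite sums of elementary tensors formed from
them. By the Stone--Weierstrass theorem, the restrictions of the elements of
${\mathcal F}$ are dense in $V(K,L)$ for all compact $K$, $L$. Choose a sequence
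$(E_s,F_s,n_s)$, $s\geq1$, in which every element of
${\mathcal E}\times{\mathcal F}\times{\mathbb N}$ occurs infinitely often and
$n_s\leq s$.

The sets $C_s$, $D_s$ are introduced at step $s$ and can only be diminished
afterwards. Put $\delta_0=1$. Step $s$ consists of three operations.

\begin{itemize}
\item Choose a good set $C_s$, disjoint from the current sets
$C_1,\dots,C_{s-1}$, such that the complement of $C_1\cup\dots\cup C_s$ has
measure less than $2^{-s}$. Choose $D_s$ in the same way. Let $K^s$, $L^s$ be
the unions of the first $n_s$ current sets $C_m$, $D_m$ respectively.

\item By Lemma~\ref{lsc}, applied to $E_s$, choose
$0<\delta_s\leq\delta_{s-1}/2$ such that
\begin{equation}\label{step1}
p_{K,L}(F_s)\geq p_{K^s,L^s}(F_s)-1/s
\end{equation}
for every $2\delta_s$-subrectangle $K\times L$ of $K^s\times L^s$.

\item By Lemma~\ref{key}, applied to $E_s$, choose a $\delta_s$-subrectangle
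$\tilde K^s\times\tilde L^s$ of $K^s\times L^s$ such that
\begin{equation}\label{step2}
q_{\tilde K^s,\tilde L^s}(F_s)\leq p_{K^s,L^s}(F_s)+1/s .
\end{equation}
For $m\leq n_s$, replace $C_m$ by $C_m\cap\tilde K^s$ and $D_m$ by
$D_m\cap\tilde L^s$.
\end{itemize}

Define the final set $C_m$ as the support of the restriction of $\mu$ to the
intersection of all its successive versions, and define $D_m$ similarly. Then
$(b)$ holds. On each side, the measure removed at steps $s,s+1,\dots$ is less
than $\sum_{t\geq s}\delta_t\leq2\delta_s$. Hence
$\mu(X\setminus K_s)$ and $\nu(Y\setminus L_s)$ are less than
$2^{-s}+2\delta_s$, which gives $(a)$.

For the same reason, if $n=n_s$, then $K_n\times L_n$ is a
$2\delta_s$-subrectangle of $K^s\times L^s$. It is also contained in
$\tilde K^s\times\tilde L^s$. By (\ref{step2}) and (\ref{step1}), the seminorms
associated with $E_s$ satisfy
$$q_{K_n,L_n}(F_s)\leq p_{K^s,L^s}(F_s)+1/s\leq p_{K_n,L_n}(F_s)+2/s .$$
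Every triple occurs for arbitrarily large $s$. So, for all $E\in{\mathcal E}$
and all $n$, we have $q_{K_n,L_n}\leq p_{K_n,L_n}$ on ${\mathcal F}$. By
(\ref{pq}) both seminorms are continuous and the opposite inequality holds.
Therefore they coincide on $V(K_n,L_n)$, which proves $(c)$.

If $(X,\mu)=(Y,\nu)$, use sets which are good for both sides, apply
Lemma~\ref{key} with $\delta_s/2$, and replace $\tilde K^s$ and $\tilde L^s$ by
their intersection.
\end{proof}

\section{Operator synthesis and spectral synthesis}

We first express spectral synthesis in terms of projection-valued functions. A
{\it continuous $E$-pair on $K\times L$} is a pair of strongly continuous
projection-valued functions $P:K\to B(l_2)$, $Q:L\to B(l_2)$ with $P(x)Q(y)=0$
at every point of $E\cap(K\times L)$. We say that $P_n\to P$ {\it uniformly} if
$\sup_x\|(P_n(x)-P(x))z\|\to0$ for every $z\in l_2$. The standard basis of
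$l_2$ is denoted by $(e_i)$.

\begin{lemma}\label{uniform}
Let $K$, $L$ be zero-dimensional compact sets, and let $E\cap(K\times L)$ be a
closed set of spectral synthesis for $V(K,L)$. Then every continuous $E$-pair on
$K\times L$ is a uniform limit of locally constant $E$-pairs.
\end{lemma}
\begin{proof}
The locally constant functions in $I_{K,L}$ are dense in $J_{K,L}=I_{K,L}$.
Indeed, a function $G\in V(K,L)$ vanishing near $E\cap(K\times L)$ vanishes on an
open-closed neighbourhood $W$ of this set. If locally constant functions $G_n$
tend to $G$, then so do $(1-\chi_W)G_n$.

Let $(P,Q)$ be a continuous $E$-pair, $r\in{\mathbb N}$ and $\sigma>0$. For
$i,j\leq r$ put $u_i(x)=P(x)e_i$ and $v_j(y)=Q(y)e_j$. Since
$[u_i,v_j]\in I_{K,L}$, there are locally constant $G_{ij}\in I_{K,L}$ with
$\|G_{ij}-[u_i,v_j]\|_h<\sigma^2$. Choose locally constant $u_i^0$, $v_j^0$
which are uniformly within $\sigma$ of $u_i$, $v_j$, and for which still
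$\|G_{ij}-[u_i^0,v_j^0]\|_h<\sigma^2$. Write
$$G_{ij}-[u_i^0,v_j^0]=[a_{ij},b_{ij}],\qquad
\|a_{ij}(x)\|<\sigma,\quad\|b_{ij}(y)\|<\sigma .$$
The left side is constant on the cells of a product of two finite open-closed
partitions. Replacing $a_{ij}$ and $b_{ij}$ on each cell by one of their values
there, we make them locally constant.

All these functions have finite-dimensional ranges. Applying isometries, we may
assume that the pairs $a_{ij},b_{ij}$ with different indices $(i,j)$ take values
in mutually orthogonal subspaces, and that these are orthogonal to the values of
all $u_k^0$, $v_k^0$. Put
$$u_i'=u_i^0+\sum_j a_{ij},\qquad v_j'=v_j^0+\sum_i b_{ij}.$$
Then $[u_i',v_j']=G_{ij}$, and $u_i'$, $v_j'$ are uniformly within
$(r+1)\sigma$ of $u_i$, $v_j$.

Let $U(x),U'(x):{\mathbb C}^r\to l_2$ be the operators with columns $u_i(x)$
and $u_i'(x)$. Given $0<\tau<1$, take $\sigma$ so small that
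$\sqrt r\,(r+1)\sigma\leq\tau^2$. Then $\|U(x)-U'(x)\|\leq\tau^2$. Let $P'(x)$ be
the spectral projection of $U'(x)U'(x)^*$ for the interval $(\tau^2,\infty)$.
Omitting $x$, we have $\|(1-P')U'\|\leq\tau$. A unit vector in the range of $P'$
has the form $U'z$ with $\|z\|\leq1/\tau$. Since $(1-P)U=0$, it follows that
$\|(1-P)P'\|\leq\tau$. Hence, for $i\leq r$,
$$\|(P'-P)e_i\|\leq\|P'(1-P)e_i\|+\|(1-P')u_i\|\leq\tau+(\tau+\tau^2)\leq3\tau .$$
Define $Q'$ from the $v_j'$ in the same way. The functions $P'$, $Q'$ are
locally constant. Their ranges lie in the spans of the $u_i'(x)$ and of the
$v_j'(y)$, which are orthogonal for $(x,y)\in E$. It remains to let
$r\to\infty$ and $\tau\to0$.
\end{proof}

\begin{theorem}\label{main}
For a pseudo-closed set $E\subseteq X\times Y$ the following conditions are
equivalent:

$(i)$ $E$ is $\mu\times\nu$-synthetic;

$(ii)$ for every $\e>0$, every Borel rectangle has an $\e$-subrectangle
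$K\times L$ such that $E\cap(K\times L)$ is a closed set of spectral synthesis
for $V(K,L)$;

$(iii)$ for every $\e>0$, every Borel rectangle has an $\e$-subrectangle on
which all continuous $E$-pairs are uniform limits of locally constant $E$-pairs.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii),(iii)$. Given $A\times B$, apply Theorem~\ref{exhaust} with
${\mathcal E}=\{E\}$, $\varphi=\chi_A$ and $\psi=\chi_B$. By
Proposition~\ref{adapted}, $E\cap(K_n\times L_n)$ is a set of spectral
synthesis for $V(K_n,L_n)$. The sets $K=K_n\cap A$ and $L=L_n\cap B$ are
open-closed in $K_n$ and $L_n$, so the same is true on $K\times L$. For large
$n$ this is an $\e$-subrectangle of $A\times B$, which proves $(ii)$. As $K$ and
$L$ are zero-dimensional, Lemma~\ref{uniform} gives $(iii)$.

$(ii)\Rightarrow(i)$. Let $F\in\Phi(E)$. Apply $(ii)$ to the $\e$-subrectangle
of $X\times Y$ given by Lemma~\ref{lusin}. We obtain a $2\e$-subrectangle
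$K\times L$ of $X\times Y$ with
$\chi_{K\times L}F\in I_{K,L}=J_{K,L}\subseteq\Phi_0(E)$. By (\ref{cut}),
$F\in\Phi_0(E)$.

$(iii)\Rightarrow(i)$. Let $(P,Q)$ be an $E$-pair. By Lusin's theorem it is a
continuous $E$-pair on some $\e$-subrectangle of $X\times Y$. Applying $(iii)$
to that rectangle and extending by zero, we obtain a simple $E$-pair
$(P_\e,Q_\e)$ such that
$$\|(P_\e(x)-P(x))e_i\|<\e,\quad\|(Q_\e(y)-Q(y))e_i\|<\e,\qquad i\leq1/\e,$$
outside sets of measure less than $2\e$. These pairs converge strongly to
$(P,Q)$ as $\e\to0$. By \cite[Theorem~4.6]{st}, $E$ is synthetic.
\end{proof}

A set is {\it universally synthetic} if it is synthetic for all pairs of finite
measures. It is {\it operator solvable} if all its pseudo-closed subsets are
synthetic. The easy implication $(ii)\Rightarrow(i)$ supplies the converse to
\cite[Theorem~6.1]{st} in the following form. Part $(b)$ extends the results on
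sets without true bimeasures in \cite[Propositions~6.2, 6.3]{st}.

\begin{corollary}\label{univ}
Let $X$, $Y$ be compact metrizable and let $E\subseteq X\times Y$ be closed.

$(a)$ $E$ is universally synthetic if and only if $E\cap(K\times L)$ is a set
of spectral synthesis for $V(K,L)$ for all compact $K\subseteq X$,
$L\subseteq Y$.

$(b)$ $E$ is operator solvable for all pairs of finite measures if and only if
all closed subsets of $E$ are sets of spectral synthesis for $V(X,Y)$.
\end{corollary}
\begin{proof}
In both cases necessity follows from \cite[Theorem~6.1]{st}; in $(a)$ one uses
the measures carried by $K$ and $L$. Sufficiency in $(a)$ follows from
Theorem~\ref{main} and the regularity of the measures.

For sufficiency in $(b)$, let $E'\subseteq E$ be pseudo-closed. By Lusin's
theorem, every Borel rectangle has an $\e$-subrectangle $K\times L$ admissible
for $E'$. Then $E'\cap(K\times L)$ is a closed subset of $E$. It is a set of
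spectral synthesis for $V(X,Y)$, hence for the quotient algebra $V(K,L)$, and
Theorem~\ref{main} applies.
\end{proof}

Thus synthesis for all measures corresponds to all compact rectangles, and
synthesis for one pair to suitably chosen ones. The next example shows that the
choice is essential, and that spectral synthesis in $(ii)$ cannot be
strengthened to universal synthesis. It is a variant of the construction of
Varopoulos used in \cite[Theorem~4.9, Proposition~6.1]{st}.

\begin{proposition}\label{example}
There are compact metric spaces $X$, $Y$ with probability measures $\mu$, $\nu$,
a closed $\mu\times\nu$-synthetic set $E$, and $\e_0>0$ with the following
property. If $A$, $B$ are Borel sets with $\mu(A^c)+\nu(B^c)<\e_0$, then

$(a)$ for every $\e>0$ there is an $\e$-subrectangle $K\times L$ of $A\times B$
such that $E\cap(K\times L)$ fails spectral synthesis for $V(K,L)$;

$(b)$ $E\cap(A\times B)$ is not universally synthetic.
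\end{proposition}
\begin{proof}
Take compact metric spaces $X_1$, $Y_1$ with probability measures $\mu_1$,
$\nu_1$ and a closed set $E_1\subseteq X_1\times Y_1$ which is not
$\mu_1\times\nu_1$-synthetic (see \cite{arv} or \cite[Proposition~6.1]{st}).
Let $X=X_1\times[0,1]$ and $Y=Y_1\times[0,1]$. Let $\mu$, $\nu$ be the products
of $\mu_1$, $\nu_1$ with the Lebesgue measure, and put
$$E=\{((x,s),(y,t)):\dist((x,y),E_1)\leq s-t\}.$$
For $F\in\Phi(E)$ and $h>0$ let $F_h((x,s),(y,t))=F((x,s+h),(y,t))$ if
$s+h\leq1$, and let $F_h=0$ otherwise. This function vanishes m.a.e.\ on the
open neighbourhood of $E$ given by $\dist((x,y),E_1)<s-t+h$. Translations are
strongly continuous on $L_2$, so $F_h\to F$ in $\Gamma$ as $h\to0$. Hence $E$ is
synthetic.

Fix $G\in\Phi(E_1)\setminus\Phi_0(E_1)$. By (\ref{cut}) there is $\e_0>0$ such
that $\chi_{M\times N}G\notin\Phi_0(E_1)$ whenever
\begin{equation}\label{small}
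\mu_1(M^c)+\nu_1(N^c)<\e_0 .
\end{equation}
Let $\mu(A^c)+\nu(B^c)<\e_0$. By Fubini's theorem there is $t$ such that the
sections of $A$ and $B$ at level $t$ satisfy (\ref{small}). By
Lemma~\ref{lusin} these sections contain compact sets $M$, $N$, still satisfying
(\ref{small}), such that $G|_{M\times N}$ belongs to the ideal $I_{M,N}$ of
$E_1$. By (\ref{incl}) it does not belong to $J_{M,N}$.

Let $K$ be the union of $M\times\{t\}$ and a compact subset of
$A\setminus(X_1\times\{t\})$ of measure greater than $\mu(A)-\e$. Define $L$
similarly. The rectangle $(M\times\{t\})\times(N\times\{t\})$ is open-closed in
$K\times L$, and $E$ meets it in a copy of $E_1\cap(M\times N)$. This proves
$(a)$. By \cite[Theorem~6.1]{st}, operator synthesis fails for some measures
carried by $K$ and $L$, which gives $(b)$.
\end{proof}

\section{Compact models and subsets of the circle}

If the topology may be changed, no measure need be lost. Given a countable
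family ${\mathcal E}$ of pseudo-closed sets, take $C_m$, $D_m$ from
Theorem~\ref{exhaust} and put $X'=\bigcup C_m$, $Y'=\bigcup D_m$. Give $X'$ and
$Y'$ the topologies of the disjoint sums, and let $\hat X$, $\hat Y$ be their
one-point compactifications. These are zero-dimensional compact metrizable
spaces. As measure spaces they differ from $X$, $Y$ only by null sets. For
$E\in{\mathcal E}$ put
$$\hat E=\big(E\cap(X'\times Y')\big)\cup(\{\infty\}\times\hat Y)\cup
(\hat X\times\{\infty\}).$$
This is a closed subset of $\hat X\times\hat Y$, marginally equivalent to $E$.

\begin{theorem}\label{model}
A set $E\in{\mathcal E}$ is $\mu\times\nu$-synthetic if and only if $\hat E$ is a
set of spectral synthesis for $V(\hat X,\hat Y)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{adapted} and (\ref{cut}), $E$ is synthetic if and only if
$I_{K_n,L_n}=J_{K_n,L_n}$ for all $n$. If $\hat E$ is a set of spectral
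synthesis, these equalities hold because $K_n$, $L_n$ are open-closed in
$\hat X$, $\hat Y$.

Conversely, suppose that they hold, and let $F\in V(\hat X,\hat Y)$ vanish on
$\hat E$. For $f\in C(\hat X)$ let $R_nf$ equal $f$ on $K_n$ and $f(\infty)$
elsewhere. Define $R_n'$ on $C(\hat Y)$ similarly. These contractions converge
strongly to the identity, so
$$\chi_{K_n\times L_n}F=(R_n\otimes R_n')F\to F\quad\text{in }V(\hat X,\hat Y).$$
Each $\chi_{K_n\times L_n}F$ belongs to $I_{K_n,L_n}=J_{K_n,L_n}$, and is
therefore a limit of functions vanishing near $\hat E$.
\end{proof}

We now use three classical facts. The circle $\T$, written additively, contains
a Kronecker set $\Delta$ homeomorphic to the Cantor set \cite[Chapter~5]{rud}.
If $\Delta_1$, $\Delta_2$ are disjoint non-empty closed subsets of $\Delta$, then
the homomorphism $(\pi f)(s,t)=f(s+t)$ maps the Fourier algebra $A(\T)$ onto
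$V(\Delta_1,\Delta_2)$ \cite[Chapter~4]{var}. Finally, $\Delta_1+\Delta_2$ is a
set of spectral synthesis for $A(\T)$. By a theorem of Drury this holds for every
finite sum of closed subsets of $\Delta$ (see \cite{sa}).

\begin{theorem}\label{circle}
Let ${\mathcal E}$ be a countable lattice of pseudo-closed subsets of
$X\times Y$. There are sets $X'$, $Y'$ of full measure, Borel injections
$\alpha:X'\to\T$, $\beta:Y'\to\T$, and a map $E\mapsto\Sigma(E)$ from
${\mathcal E}$ to the closed subsets of $\T$, such that

$(a)$ $\Sigma$ preserves finite unions and intersections;

$(b)$ $E\cap(X'\times Y')=\{(x,y):\alpha(x)+\beta(y)\in\Sigma(E)\}$;

$(c)$ $E$ is $\mu\times\nu$-synthetic if and only if $\Sigma(E)$ is a set of
spectral synthesis for $A(\T)$.
\end{theorem}
\begin{proof}
Choose homeomorphisms $\alpha$, $\beta$ of $\hat X$, $\hat Y$ onto disjoint
closed subsets $\Delta_1$, $\Delta_2$ of $\Delta$, and put
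$$\Sigma(E)=\{\alpha(x)+\beta(y):(x,y)\in\hat E\}.$$
Since $\pi$ is onto, addition is injective on $\Delta_1\times\Delta_2$. This
gives $(a)$ and $(b)$.

A closed ideal of $A(\T)$ with zero set $\Sigma(E)$ contains all functions
vanishing near $\Delta_1+\Delta_2$. As the latter is a set of spectral
synthesis, the ideal contains $\ker\pi$. Thus $\pi$ induces a bijection between
the closed ideals of $A(\T)$ with zero set $\Sigma(E)$ and the closed ideals of
$V(\hat X,\hat Y)$ with zero set $\hat E$. Now $(c)$ follows from
Theorem~\ref{model}.
\end{proof}

A closed subset $Z$ of a locally compact group $G$ is a set of {\it local
synthesis} if every compactly supported function in $A(G)$ vanishing on $Z$ is a
limit of functions whose supports are compact and disjoint from $Z$.

\begin{corollary}\label{groups}
Let ${\mathcal Z}$ be a countable lattice of closed subsets of a second countable
locally compact group. There is a lattice homomorphism from ${\mathcal Z}$ to the
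closed subsets of $\T$ such that $Z\in{\mathcal Z}$ is a set of local synthesis if
and only if its image is a set of spectral synthesis.
\end{corollary}
\begin{proof}
Take $Z\mapsto\Sigma(Z^*)$ and use the theorem of \cite{lt} quoted in the
introduction.
\end{proof}

\begin{remark}\rm
By Theorem~\ref{circle} and \cite{F}, an assertion that synthesis is preserved by
a given combination of unions and intersections holds for operator synthesis if
and only if it holds on $\T$. In particular, the union problem for operator
synthetic sets (see \cite[Section~7]{st} and \cite{et}) is equivalent to the
union problem on the circle. The passage from operator synthesis to the circle
in this equivalence was known from \cite{F}; Theorem~\ref{circle} gives the other
direction.
\end{remark}

\section{General bilattices}\label{secgen}

Let $\D_1$, $\D_2$ be commutative von Neumann algebras on arbitrary Hilbert
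spaces $H_1$, $H_2$. A $\D_1\times\D_2$-{\it bilattice} is a strongly closed set
$S$ of pairs of projections from $\D_1\times\D_2$ which contains all pairs
$(P,0)$, $(0,Q)$ and is stable under the operations $(\vee,\wedge)$ and
$(\wedge,\vee)$. With each pair it contains all smaller pairs. For an ultraweakly
closed $\D_1'\times\D_2'$-bimodule $\M\subseteq B(H_1,H_2)$, let $\bil\M$ be the
bilattice of all pairs with $Q\M P=0$. The bilattice $S$ is {\it synthetic} if
$\bil\M=S$ for only one such $\M$.

We need the following facts from \cite[Theorems~3.1, 3.3, 3.4]{st}. The largest
bimodule with bilattice $S$ is
$\M(S)=\{T:QTP=0\text{ for }(P,Q)\in S\}$, and the smallest is
$$\M_0(S)=\{T:Q(1\otimes T)P=0\text{ for }(P,Q)\in\tilde S\}.$$
Here $\tilde S$ consists of the pairs of projections in
$(B(l_2)\bar\otimes\D_1)\times(B(l_2)\bar\otimes\D_2)$ whose slices by the normal
states of $B(l_2)$ lie in the norm closed convex hull of $S$. If $\D_1$, $\D_2$
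are the multiplication algebras of $(X,\mu)$, $(Y,\nu)$, then every bilattice has
the form
$$S_E=\{(\chi_A,\chi_B):(A\times B)\cap E\cong\emptyset\}$$
with $E$ pseudo-closed, and $\tilde S_E$ is the set of $E$-pairs
\cite[Theorem~4.2, Lemma~4.1]{st}.

Compact rectangles are now replaced by subalgebras.

\begin{definition}
A chart is a pair of $C^*$-subalgebras $C(K)\subseteq\D_1$, $C(L)\subseteq\D_2$,
where $K$, $L$ are zero-dimensional compact metrizable spaces. Their units $e$,
$f$ need not be the identity operators. The trace of $S$ on the chart is the
complement in $K\times L$ of the union of all open-closed rectangles $U\times W$
with $(\chi_U,\chi_W)\in S$. The chart is spectral if this trace is a set of
spectral synthesis for $V(K,L)$.
\end{definition}

\begin{theorem}\label{general}
A $\D_1\times\D_2$-bilattice $S$ is synthetic if and only if, for all countable
sets ${\mathcal X}_i\subseteq\D_i$, all unit vectors $\xi\in H_1$, $\eta\in H_2$
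and all $\e>0$, there is a spectral chart with
$$e{\mathcal X}_1\subseteq C(K),\quad f{\mathcal X}_2\subseteq C(L),\quad
\|\xi-e\xi\|<\e,\quad\|\eta-f\eta\|<\e .$$
\end{theorem}
\begin{proof}
{\it Sufficiency.} Let $\bil\M=S$ and $T\in\M(S)$. We must show that every
ultraweakly continuous functional $R\mapsto((1\otimes R)u,v)$ which annihilates
$\M$ also annihilates $T$. As in \cite[Corollary~3.1]{st}, let $P$, $Q$ be the
projections onto the closures of $(1\otimes\D_1')u$ and $(1\otimes\D_2')v$. Their
matrix entries belong to $\D_1$ and $\D_2$, and $Q(1\otimes\M)P=0$. It suffices to
prove that $Q(1\otimes T)P=0$. Fix $i$, $j$ and put
$\Lambda(R)=\sum_kQ_{ik}RP_{kj}$, so that $\Lambda(\M)=0$.

Fix unit vectors $\xi$, $\eta$ and $\e>0$. By Egorov's theorem there are
projections $e_0\in\D_1$, $f_0\in\D_2$ with $\|\xi-e_0\xi\|<\e$ and
$\|\eta-f_0\eta\|<\e$, such that the series $\sum_ke_0|P_{kj}|^2$ and
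$\sum_kf_0|Q_{ik}|^2$ converge in norm. Take a spectral chart for
${\mathcal X}_1=\{e_0P_{kj}\}_k$ and ${\mathcal X}_2=\{f_0Q_{ik}\}_k$. By
Grothendieck's theorem the series
$$F=\sum_k(ee_0P_{kj})\otimes(ff_0Q_{ik})$$
converges in $V(K,L)$. This algebra acts on $B(H_1,H_2)$ by
$(a\otimes b)\cdot R=bRa$, and $F\cdot R=ff_0\Lambda(R)ee_0$.

The annihilators of $\M$ and $\M(S)$ for this action are closed ideals of
$V(K,L)$. For open-closed $U$, $W$, each of them contains $\chi_U\otimes\chi_W$
exactly when $(\chi_U,\chi_W)\in S$. Since $V(K,L)$ is regular, the zero set of
each ideal is the trace of $S$. The chart is spectral, so the two ideals
coincide. Hence $F\cdot T=0$, which gives
$|(\Lambda(T)\xi,\eta)|\leq4\e\|T\|$. As $\e$, $\xi$, $\eta$ are arbitrary,
$\Lambda(T)=0$.

\medskip

{\it Necessity.} Let $e_\xi\in\D_1$, $f_\eta\in\D_2$ be the smallest projections
fixing $\xi$, $\eta$. Consider countably generated von Neumann subalgebras
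${\mathcal C}_1\subseteq e_\xi\D_1$ and ${\mathcal C}_2\subseteq f_\eta\D_2$ with
units $e_\xi$, $f_\eta$. The vectors $\xi$, $\eta$ are separating for them. So we
may identify
$${\mathcal C}_1=L_\infty(X,\mu),\qquad
\overline{{\mathcal C}_1\xi}=L_2(X,\mu),\qquad\xi=1,$$
with $X$ Polish, and similarly for ${\mathcal C}_2$ and $(Y,\nu)$. Then
$S\cap({\mathcal C}_1\times{\mathcal C}_2)=S_E$ for a pseudo-closed set $E$. The
space $\Gamma=\Gamma(X,Y)$ embeds isometrically in the predual of $B(H_1,H_2)$,
with $[u,v]$ corresponding to the functional $T\mapsto((1\otimes T)u,v)$.

We claim that the subalgebras can be chosen to contain $e_\xi{\mathcal X}_1$ and
$f_\eta{\mathcal X}_2$ and to satisfy
\begin{equation}\label{closing}
\Gamma\cap\M(S)_\perp\subseteq\Phi_0(E).
\end{equation}
The preannihilator $\M(S)_\perp$ is the closed span of the functionals
$T\mapsto(TPx,Qy)$ with $(P,Q)\in S$, $x\in H_1$, $y\in H_2$. Let $N$ be the span
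of those for which $x=a\xi$ and $y=b\eta$, with $a\in\D_1$, $b\in\D_2$. Let
$R_1\in\D_1'$, $R_2\in\D_2'$ be the projections onto $\overline{\D_1\xi}$,
$\overline{\D_2\eta}$. The contraction $\omega\mapsto\omega(R_2\,\cdot\,R_1)$
fixes $\Gamma$ and maps $\M(S)_\perp$ into $\overline N$. Hence, for any choice of
the subalgebras,
$$\dist(\omega,\M(S)_\perp)=\dist(\omega,N),\qquad\omega\in\Gamma .$$

Start from the algebras generated by $e_\xi{\mathcal X}_1$ and
$f_\eta{\mathcal X}_2$. For each $\omega$ in a countable dense subset of the
corresponding space $\Gamma$, choose a sequence in $N$ whose distances to $\omega$
tend to $\dist(\omega,N)$. Adjoin to the algebras all the operators $e_\xi P$,
$e_\xi a$ and $f_\eta Q$, $f_\eta b$ arising from these sequences. Repeat this
countably many times, and let ${\mathcal C}_1$, ${\mathcal C}_2$ be generated by
all the algebras obtained. The chosen elements of $N$ lie in $\Phi_0(E)$, and the
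chosen functionals $\omega$ are dense in the final space $\Gamma$. Therefore
$\dist(\omega,\Phi_0(E))\leq\dist(\omega,\M(S)_\perp)$ for all $\omega\in\Gamma$,
which proves (\ref{closing}).

Suppose now that $S$ is synthetic, and let $[u,v]\in\Phi(E)$. The projections
$P(x)$, $Q(y)$ onto ${\mathbb C}u(x)$, ${\mathbb C}v(y)$ form an $E$-pair, so
$(P,Q)\in\tilde S_E$. Regard $P$ and $Q$ as elements of
$B(l_2)\bar\otimes{\mathcal C}_i\subseteq B(l_2)\bar\otimes\D_i$. Since
$S_E\subseteq S$, we have $(P,Q)\in\tilde S$. As $Pu=u$ and $Qv=v$, the functional
$[u,v]$ annihilates $\M_0(S)=\M(S)$. By (\ref{closing}), $E$ is synthetic.

Apply Theorem~\ref{exhaust} to $E$, taking as coordinates of $\varphi$, $\psi$
Borel representatives of the elements of $e_\xi{\mathcal X}_1$,
$f_\eta{\mathcal X}_2$. By part $(b)$ of that theorem, the algebras
$C(K_n)\subseteq{\mathcal C}_1$ and $C(L_n)\subseteq{\mathcal C}_2$ form a chart
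containing $e{\mathcal X}_1$ and $f{\mathcal X}_2$. By part $(a)$, the required
inequalities hold for large $n$. An open-closed rectangle corresponds to a pair in
$S$ if and only if its characteristic function belongs to $\Phi(E)$. By
Proposition~\ref{adapted}, this means that the rectangle is disjoint from $E$. So
the trace of $S$ is $E\cap(K_n\times L_n)$, which is a set of spectral synthesis
by the same proposition.
\end{proof}

\begin{remark}\rm
Two further statements are not proved here. In the non-separable case we obtain a
family of charts, and we do not know whether there is a single model as in
Theorem~\ref{model}. We also do not know whether Theorem~\ref{main} has an
analogue for the operator Ditkin sets of \cite[Section~7]{st}. Our argument does
not cover them, because the Ditkin condition is not expressed by the vanishing of
a seminorm.
\end{remark}

\begin{thebibliography}{99}

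\bibitem{arv} W.~Arveson, Operator algebras and invariant subspaces,
{\it Ann. of Math.} (2) {\bf 100} (1974), 433--532.

\bibitem{et} G.~K.~Eleftherakis and I.~G.~Todorov, Ranges of bimodule projections
and reflexivity, {\it J. Funct. Anal.} {\bf 262} (2012), 4891--4915.

\bibitem{EKS} J.~A.~Erdos, A.~Katavolos and V.~S.~Shulman, Rank one subspaces of
bimodules over maximal abelian selfadjoint algebras, {\it J. Funct. Anal.}
{\bf 157} (1998), 554--587.

\bibitem{F} J.~Froelich, Compact operators, invariant subspaces, and spectral
synthesis, {\it J. Funct. Anal.} {\bf 81} (1988), 1--37.

\bibitem{lt} J.~Ludwig and L.~Turowska, On the connection between sets of operator
synthesis and sets of spectral synthesis for locally compact groups,
{\it J. Funct. Anal.} {\bf 233} (2006), 206--227.

\bibitem{pis} G.~Pisier, Grothendieck's theorem, past and present,
{\it Bull. Amer. Math. Soc.} {\bf 49} (2012), 237--323.

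\bibitem{rud} W.~Rudin, {\it Fourier analysis on groups}, Interscience, New York,
1962.

\bibitem{sa} S.~Saeki, On the sum of two Kronecker sets, {\it Illinois J. Math.}
{\bf 19} (1975), 127--130.

\bibitem{st} V.~Shulman and L.~Turowska, Operator synthesis. I. Synthetic sets,
bilattices and tensor algebras, {\it J. Funct. Anal.} {\bf 209} (2004), 293--331.
Statements are numbered as in arXiv:math/0308240.

\bibitem{st2} V.~Shulman and L.~Turowska, Operator synthesis. II. Individual
synthesis and linear operator equations, {\it J. Reine Angew. Math.} {\bf 590}
(2006), 143--187.

\bibitem{sptu} N.~Spronk and L.~Turowska, Spectral synthesis and operator synthesis
for compact groups, {\it J. London Math. Soc.} (2) {\bf 66} (2002), 361--376.

\bibitem{var} N.~Th.~Varopoulos, Tensor algebras and harmonic analysis,
{\it Acta Math.} {\bf 119} (1967), 51--112.

\end{thebibliography}

\end{document}
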